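\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\begin{document}
\title{Bayesian shrinkage prediction for regression with rotation invariant designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bayesian prediction in the Normal model with random training and future covariances, under the averaged Kullback--Leibler risk. The priors do not depend on the future covariance. Kobayashi and Komaki (2008) stated that every rescaled rotation invariant superharmonic prior improves on the uniform prior if the two covariances are independent and rotation invariant.

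First, we remove the independence assumption and find the sharp range of the resulting statement. It holds when a certain leverage matrix has condition number at most $2$, and this constant is best possible in every dimension $d\ge3$. The result extends to proper priors and, for conditionally invariant leverage, to priors without symmetry.

Next, we treat future covariances of arbitrary rank. We show that the original statement is false in high dimensions. Under its hypotheses, we prove domination for smoothed priors in every dimension, up to the optimal tail exponent, and for the unsmoothed Stein and Strawderman priors in all large dimensions.

Finally, we obtain minimax predictive densities for Normal linear regression, including the case of a single future response.
\end{abstract}

\section{Introduction}
Let $y\sim N_d(\mu,\Sigma)$ be observed and let $\tilde y\sim N_d(\mu,\tilde\Sigma)$ be an independent future observation. The mean is unknown, the covariances are known, and $d\ge3$. We write $J=\tilde\Sigma^{-1}$. To cover regression we also allow $\tilde y\sim N(L^\top\mu,I)$, for which $J=LL^\top$ may be singular. Put
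\[
F=\Sigma^{1/2}J\Sigma^{1/2},\qquad D=F(I+F)^{-1}.
\]
We call $D$ the \emph{leverage matrix}. Its eigenvalues lie in $[0,1)$, and the extreme ones are denoted by $\lmax$ and $\lmin$.

The pair $(\Sigma,J)$ is random and is revealed to the statistician. A predictive density $\hat p$ is evaluated by
\[
\mathcal R(\hat p,\mu)=\E\log\frac{p(\tilde y\mid\mu)}{\hat p(\tilde y\mid y)},
\]
where the expectation is over $y$, $\tilde y$, $\Sigma$ and $J$. We assume that $J\neq0$ almost surely and that $\E\log\det(I+F)<\infty$. Let $p_{\rm I}$ be the Bayesian predictive density for the uniform prior, and let $p_\Sigma$ be the one for the rescaled prior $\pi(\Sigma^{-1/2}\mu)$. The object of this paper is the gain
\[
\G(\mu)=\mathcal R(p_{\rm I},\mu)-\mathcal R(p_\Sigma,\mu).
\]

For $\tilde\Sigma$ proportional to $\Sigma$, \citet{K01} proved that the gain is positive for the Stein prior $\pi_{\rm S}(\theta)=\|\theta\|^{-(d-2)}$. \citet{GLX} extended this to priors whose marginal densities have a superharmonic square root. Non-proportional covariances were studied by \citet[Section 3]{KK} and \citet{GX}, and asymptotically by \citet{K15}. The superharmonicity conditions in those results involve the future covariance. For fixed $J$ they can hold nontrivially only if $J$ has rank at least three.

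For priors that do not involve the future covariance, the main theorem of \citet{KK} (Theorem 2.5 of the arXiv version) asserts the following.
\begin{quote}
(KK)\ \ If $\Sigma$ and $\tilde\Sigma$ are independent with rotation invariant distributions, and $\pi$ is rotation invariant and superharmonic, then $\G(\mu)\ge0$ for all $\mu$.
\end{quote}
Its proof replaces $\mu$ by a vector $\mu^*$ of the same length. That vector depends on $(\Sigma,\tilde\Sigma)$, whereas invariance of the averaged risk permits only a nonrandom replacement. We show that (KK) is in fact false (Theorem~\ref{th:false}), and we prove four results in its place.

\begin{enumerate}
\item If $\lmax\le2\lmin$, the conclusion of (KK) holds without independence. The constant $2$ is optimal in every dimension. There are sharp versions for wider classes of priors, which include proper priors, and a version for asymmetric priors (Theorem~\ref{th:sharp}).
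\item Under the hypotheses of (KK), with $J$ of any rank, every prior in (KK) gives a minimax predictive density when $p_{\rm I}$ is recentred at the posterior mean (Theorem~\ref{th:mean}).
\item Under the same hypotheses, the Bayesian predictive density dominates $p_{\rm I}$ for smoothed priors with tails $\|\theta\|^{-a}$, $d-2\le a<2(d-2)$. The upper limit cannot be increased. This gives proper minimax priors for $d\ge5$ (Theorem~\ref{th:smooth}).
\item In all sufficiently large dimensions no smoothing is needed for the Stein prior or for Strawderman's proper priors (Theorem~\ref{th:large}).
\end{enumerate}

The closest earlier work on the second result concerns point prediction with Gaussian regressors \citep{Bar,Dic}. \citet{HL} showed that James--Stein domination can fail conditionally on the training design, so the averaging over $\Sigma$ matters.

\section{Prior distributions for well-conditioned leverage}\label{sec:cond}
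In this section we give the basic identities and prove the sharp form of (KK) for dependent covariances.

Let $\theta=\Sigma^{-1/2}\mu$. Throughout, $Z$ is standard Normal and $\omega$ is uniform on the unit sphere, independently of each other and of $(\Sigma,J)$. A rotation invariant function on $\mathbb R^d$ is called \emph{radial}. Define
\[
m_S=\pi*N_d(0,S),\qquad m_v=m_{vI},\qquad T_vf=f*N_d(0,vI),
\]
\[
\phi(\theta,S)=\E\log m_S(\theta+S^{1/2}Z),\qquad g(\theta,D)=\phi(\theta,I-D)-\phi(\theta,I).
\]
We assume that $m_v$ is finite for every $v>0$. For a superharmonic prior, $m_v$ is finite and superharmonic \citep[Lemmas A.1 and 3.3]{KK}.

Finiteness gives $|\log m_v(x)|=O(1+\|x\|^2)$. The posterior mean of $\exp(\|\theta-x\|^2/4v)$ is $2^{d/2}m_{2v}(x)/m_v(x)$. By Jensen's inequality, the posterior moments and the derivatives of $\log m_v$ therefore grow at most polynomially. The same holds for $m_S$, and this justifies the differentiations below.

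\begin{lemma}\label{le:risk}
We have $\G(\mu)=\E\,g(\Sigma^{-1/2}\mu,D)$. The density $p_{\rm I}$ is minimax, with constant risk $\frac12\E\log\det(I+F)$.
\end{lemma}
\begin{proof}
We follow \citet[Lemma 2.2]{KK}. Under the uniform prior, the posterior of $\theta$ given $(y,\tilde y)$ is $N_d(w,I-D)$, where $w\sim N_d(\theta,I-D)$. Hence $p_\Sigma/p_{\rm I}=m_{I-D}(w)/m_I(\Sigma^{-1/2}y)$, which gives the first claim. The risk of $p_{\rm I}$ is a Normal calculation. The Bayes risk under $\mu\sim N_d(0,nI)$ is $\frac12\E\log\det\{I+(\Sigma^{-1}+I/n)^{-1}J\}$, and it increases to the risk of $p_{\rm I}$.
\end{proof}

Thus $\G>0$ implies both domination and minimaxity. As in \citet{GLX}, the heat equation gives
\begin{equation}\label{eq:rate}
\frac{\partial}{\partial u}g(\theta,uD)=\frac12\E\,Q_u(W_u),\qquad
Q_u=-2\frac{\tr(D\nabla^2m)}{m}+\frac{\nabla m^\top D\nabla m}{m^2},
\end{equation}
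where $m=m_{I-uD}$ and $W_u\sim N_d(\theta,I-uD)$.

We use four symmetry conditions.
\begin{itemize}
\item[(Jt)] $(P\Sigma P^\top,PJP^\top)$ has the same law as $(\Sigma,J)$ for every orthogonal $P$.
\item[(Ind)] (Jt) holds, and $\Sigma$ and $J$ are independent. This is the hypothesis of (KK).
\item[(Rot)] Given $\Sigma$, $PDP^\top$ has the same law as $D$ for every orthogonal $P$.
\item[(Perm)] As (Rot), but only for signed permutation matrices $P$.
\end{itemize}
If $\pi$ is radial, then $g(P\theta,PDP^\top)=g(\theta,D)$. Under (Jt) the gain is then radial, and averaging over the direction of $\mu$ gives
\begin{equation}\label{eq:avg}
\G(\mu)=\E\,g(A\omega,D),\qquad A=\|\mu\|\Sigma^{-1/2}.
\end{equation}
Fubini's theorem applies here because $g\le\frac12\log\det(I+F)$.

The next lemma replaces anisotropic noise by isotropic noise of random variance.

\begin{lemma}\label{le:proj}
Let $A$ be symmetric and $S\succeq0$. Then $\|A\omega+S^{1/2}Z\|$ and $\|A\omega+(\omega^\top S\omega)^{1/2}Z\|$ have the same distribution. Consequently, if $G$ is a radial $C^2$ function whose Hessian has polynomial growth, $H$ is symmetric, $v\ge0$ and $\xi=A\omega+\sqrt vZ$, then
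\begin{equation}\label{eq:hess}
\E\tr\{H\nabla^2G(\xi)\}=\E\{\omega^\top H\omega\,\Delta G(\xi)\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega'$ be an independent copy of $\omega$, and let $j(t)=\E e^{it\omega_1}$. For a random vector $x$ independent of $\omega'$, the function $t\mapsto\E\exp(it\,x^\top\omega')$ is the characteristic function of $\|x\|\omega'$ along a ray. It therefore determines the law of $\|x\|$. For both vectors in the lemma, this function equals
\[
\E\{j(t\|A\omega\|)\exp(-t^2\omega^\top S\omega/2)\}.
\]
To see this, condition on $\omega'$ for the first vector and on $\omega$ for the second.

For $H\succeq0$, take $S=vI+uH$ and differentiate the expectation of $G$ at $u=0+$. This gives (\ref{eq:hess}), which extends to all symmetric $H$ by linearity.
\end{proof}

Our examples are the scale mixtures of \citet{Str} and \citet{Ber},
\[
\pi_{a,c}(\theta)=\int_c^\infty N_d(\theta;0,sI)(1+s)^{(d-a)/2-1}\diff s,\qquad a\ge d-2,\quad c\ge0.
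\]
They have tails of order $\|\theta\|^{-a}$ and are proper exactly when $a>d$. Up to a constant, $\pi_{d-2,0}$ is the Stein prior and $\pi_{d-2,c}$ is its convolution with $N_d(0,cI)$. With $k=a/2$, $B=1/(1+s)$ and $B_*=1/(1+c)$,
\begin{equation}\label{eq:mix}
m_{I-D}(w)=(2\pi)^{-d/2}\int_0^{B_*}B^{k-1}\det(I-BD)^{-1/2}
\exp\Big\{-\frac B2w^\top(I-BD)^{-1}w\Big\}\diff B.
\end{equation}
Let $\rho_t$ be the density proportional to $B^{k-1}e^{-tB}$ on $(0,B_*)$, and let $M(t)$ and $V(t)$ be its mean and variance.

\begin{theorem}\label{th:sharp}
Let $q>1/2$. Let $\pi$ be a nonconstant prior such that $m_v^q$ is superharmonic for $0<v\le1$. Suppose that
\begin{equation}\label{eq:cond}
\lmax\le2q\,\lmin\quad\text{almost surely}.
\end{equation}
\begin{enumerate}
\item[(i)] If $\pi$ is radial and (Jt) holds, then $\G(\mu)>0$ for all $\mu$.
\item[(ii)] If (Rot) holds, then $\G(\mu)>0$ for all $\mu$, whether or not $\pi$ is radial.
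\item[(iii)] For $q\le1$, the constant $2q$ in (i) is best possible in every dimension. More precisely, $\pi_{a,c}$ satisfies the superharmonicity condition with $q=(d-2)/a$. For every $\kappa\ge1$ with $\kappa>2(d-2)/a$, there is a law satisfying (Jt) and $\lmax=\kappa\lmin$ under which its gain is negative at some $\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Fix $(\Sigma,D)$ and put $\lambda=\lmax$, $f_v=\log m_v$ and $\nu=1-1/q$. The assumption on $\pi$ means that
\begin{equation}\label{eq:super}
\Delta f_v+q\|\nabla f_v\|^2\le0.
\end{equation}
Since $m_{I-D}=m_{1-\lambda}*N_d(0,\lambda I-D)$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\phi(\theta,I-D)\ge\E f_{1-\lambda}(\theta+S^{1/2}Z),\qquad S=(1+\lambda)I-2D.
\end{equation}
Put $\theta=A\omega$ and average. By Lemma~\ref{le:proj}, the right-hand side becomes $\E\,T_{\omega^\top S\omega}f_{1-\lambda}(A\omega)$.

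By (\ref{eq:cond}), $\omega^\top S\omega\le1+\nu\lambda$. This inequality is almost surely strict: if $D$ is scalar it is strict because $2q>1$, and otherwise because $\omega^\top D\omega>\lmin$. Since $\pi$ is nonconstant, so is $f_{1-\lambda}$. By (\ref{eq:super}), $T_vf_{1-\lambda}$ is then strictly decreasing in $v$. Hence
\begin{equation}\label{eq:first}
\E\phi(A\omega,I-D)>\E\,T_{1+\nu\lambda}f_{1-\lambda}(A\omega).
\end{equation}
Next, $\partial_vf_v=\frac12(\Delta f_v+\|\nabla f_v\|^2)$. So for $1-\lambda\le v\le1$,
\[
\frac{\partial}{\partial v}T_{1+\nu(1-v)}f_v
=\frac1{2q}T_{1+\nu(1-v)}(\Delta f_v+q\|\nabla f_v\|^2)\le0.
\]
Therefore $T_{1+\nu\lambda}f_{1-\lambda}\ge T_1f_1=\phi(\cdot,I)$. Together with (\ref{eq:first}) and (\ref{eq:avg}), this proves (i).

(ii) Keep $\theta$ fixed, and average (\ref{eq:jensen}) over $D\mapsto PDP^\top$ with $P$ Haar distributed. The vector $PS^{1/2}Z$ is spherically symmetric. By Lemma~\ref{le:proj} with $A=0$, it has the law of $(\omega^\top S\omega)^{1/2}Z$. The right-hand side of (\ref{eq:jensen}) becomes $\E\,T_{\omega^\top S\omega}f_{1-\lambda}(\theta)$, and the rest of the argument is unchanged.

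(iii) Superharmonicity is Lemma~\ref{le:super}. Let $D_0=\diag(\kappa,\kappa,1,\dots,1)$ and $\Sigma_0^{-1}=\diag(n,n,1,\dots,1)$. For the direction $D_0$, formula (\ref{eq:mix}) gives the bounded function
\[
Q_0(w)=2M(t)\tr D_0-\{M(t)^2+2V(t)\}w^\top D_0w,\qquad t=\|w\|^2/2.
\]
Let $\mu\sim N_d(0,I)$. Then $W_0=(x,x')$, where $x\sim N_2(0,(n+1)I)$ and $x'\sim N_{d-2}(0,2I)$ are independent. Since $tM\to k$ and $t^2V\to k$ as $t\to\infty$,
\[
\lim_{\|x\|\to\infty}\|x\|^2\,\E\{Q_0(x,x')\mid x\}
=a\{2\tr D_0-(a+4)\kappa\}=a\{2(d-2)-a\kappa\}<0.
\]
The function $\|x\|^{-2}$ is not integrable at infinity in the plane. Hence $(n+1)\E Q_0(W_0)\to-\infty$ as $n\to\infty$.

By (\ref{eq:rate}), $\E\,g(\Sigma_0^{-1/2}\mu,uD_0)<0$ for some large $n$ and small $u>0$. The same inequality then holds with $\mu$ uniform on some sphere. Now take $(\Sigma,D)=(P\Sigma_0P^\top,uPD_0P^\top)$ with $P$ Haar distributed, and use (\ref{eq:avg}).
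\end{proof}

\begin{corollary}\label{co:informative}
Assume (Jt), and let $\pi$ be a nonconstant radial superharmonic prior. Then $p_\Sigma$ dominates $p_{\rm I}$ if $\lmax\le2\lmin$ almost surely. In particular, it does so if $\tilde\Sigma\preceq\Sigma$ almost surely. The constant $2$ cannot be increased, even for the Stein prior.
\end{corollary}
\begin{proof}
Take $q=1$. If $\tilde\Sigma\preceq\Sigma$, the eigenvalues of $D$ lie in $[1/2,1)$.
\end{proof}

\section{Prior distributions for future covariances of arbitrary rank}\label{sec:rank}
Condition (\ref{eq:cond}) excludes singular $J$. In this section we drop it and return to the hypothesis (Ind). From now on, $C$ denotes an absolute constant that may change from line to line. We first show that some restriction on the prior is needed.

\begin{theorem}\label{th:false}
For every sufficiently large $d$, there are $K>0$ and a law satisfying (Ind) such that the radial superharmonic prior $\pi=1+K\pi_{\rm S}$ has $\G(\mu)<0$ for some $\mu$. We may take $\Sigma=I$ and $J$ of rank one. Alternatively, we may give $\Sigma$ and $\tilde\Sigma$ smooth densities on the positive definite matrices. Thus (KK) is false.
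\end{theorem}
\begin{proof}
Let $h_S(w)=\int_0^\infty N_d(w;0,S+sI)\diff s$, the marginal of a multiple of $\pi_{\rm S}$. Let $S_0=\diag(0,1,\dots,1)$ and $\theta\sim N_d(0,I/2)$. Put $W=\theta+S_0Z=(\theta_1,x)$ and $Y=\theta+Z=(Y_1,x)$. We claim that for large $d$,
\begin{equation}\label{eq:half}
\E\,h_{S_0}(W)^{1/2}<\E\,h_I(Y)^{1/2}.
\end{equation}

Let $H(x)=\int_0^\infty N_{d-1}(x;0,(1+s)I)\diff s$, and let $\bar s(x)$ be the mean of $s$ under the normalized integrand. Then $h_{S_0}(\theta_1,x)=H(x)f(\theta_1)$, where $f$ is a probability density with second moment $\bar s$. The Cauchy--Schwarz inequality with weight $1+\theta_1^2/\bar s$ gives $\int f^{1/2}\le C\bar s^{1/4}$. The density of $\theta_1$ is bounded, so
\[
\E\{h_{S_0}(W)^{1/2}\mid x\}\le CH(x)^{1/2}\bar s^{1/4}.
\]
On the other hand, Jensen's inequality gives $h_I(Y)\ge H(x)N_1(Y_1;0,1)(1+\bar s)^{-1/2}$. Hence
\[
\E\{h_I(Y)^{1/2}\mid x\}\ge C^{-1}H(x)^{1/2}(1+\bar s)^{-1/4}.
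\]
Let $\E^*$ refer to the law of $x$ reweighted by $H^{1/2}$. By Jensen's inequality, the ratio of the two sides of (\ref{eq:half}) is at most $C\{\E^*\bar s\,(1+\E^*\bar s)\}^{1/4}$. It suffices to prove that $\E^*\bar s\to0$.

Put $t=\|x\|^2/2$, and use $\rho_t$ with $k=(d-3)/2$ and $B_*=1$. This is the density of $1/(1+s)$ under the normalized integrand. Integration by parts gives
\[
tM(t)=k-\rho_t(1),\qquad (k-1)\bar s=t-k+1+\rho_t(1).
\]
For $t\ge k$,
\[
\frac1{\rho_t(1)}\ge\int_0^1(1-u)^{k-1}e^{ku}\diff u\ge\int_0^{k^{-1/2}}(1-ku^2)\diff u=\frac2{3\sqrt k}.
\]
Since $\bar s$ increases with $t$, we obtain $(k-1)\bar s\le(t-k)_++1+\frac32\sqrt k$ for all $t$.

The reweighted density of $t$ is proportional to $t^ke^{-2t/3}H^{1/2}$. For large $k$ and $t\ge k$, its logarithmic derivative is
\[
\frac kt-\frac23-\frac{M(t)}2=\frac{k+\rho_t(1)}{2t}-\frac23\le-\frac17.
\]
Thus $\E^*(t-k)_+\le7$ and $\E^*\bar s=O(d^{-1/2})$. This proves (\ref{eq:half}).

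The integral $\int_0^\infty K^{-3/2}\log(1+Kh)\diff K$ is a positive constant times $\sqrt h$. So (\ref{eq:half}) yields a $K>0$ with
\[
\E\log\{1+Kh_{S_0}(W)\}<\E\log\{1+Kh_I(Y)\}.
\]
For the corresponding prior, this means that $\E\,g(r\omega,e_1e_1^\top)<0$ for some $r$.

For $S\succeq0$ near $S_0$, the integrand of $h_S$ is bounded by $s^{-1/2}(1/2+s)^{-(d-1)/2}$. Hence $h_S(w)$ is bounded and jointly continuous there. It follows that $\E\,g(r\Sigma^{-1/2}\omega,D)<0$ whenever $\Sigma$ is close enough to $I$ and $D$ is close enough to a projection of rank one. Choose independent invariant laws that concentrate $\Sigma$ near $I$ and $J$ near $\{nuu^\top:\|u\|=1\}$, with $n$ large. Then (\ref{eq:avg}) gives $\G(\mu)<0$ for $\|\mu\|=r$.
\end{proof}

The positive results use independence in the following way. The leverage tends to be large in the directions where $\Sigma$ is large, and $\theta$ tends to be small in those directions. Two lemmas make this precise. Under (Ind) we condition on $\Sigma$ and rotate so that $\Sigma=\diag(\sigma_i)$. Put $D(z)=zF(I+zF)^{-1}$ for $z>0$, so that $D(1)=D$.

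\begin{lemma}\label{le:order}
Under (Ind), the matrix $\E\{D(z)\mid\Sigma\}$ is diagonal. If $\sigma_i\ge\sigma_j$, then $\delta_{ij}(z)=\E\{D(z)_{ii}-D(z)_{jj}\mid\Sigma\}$ is nonnegative and $z^2\delta_{ij}(z)$ is nondecreasing in $z$.
\end{lemma}
\begin{proof}
Diagonality follows from the invariance of $J$ under sign changes. Write $D$ for $D(z)$. From $I-D=\Sigma^{-1/2}(\Sigma^{-1}+zJ)^{-1}\Sigma^{-1/2}$ we get
\[
\frac{\partial D_{ii}}{\partial\log\sigma_i}=D_{ii}(1-D_{ii}),\qquad
\frac{\partial D_{ii}}{\partial\log\sigma_j}=-D_{ij}^2\quad(j\neq i).
\]
Move along the path $(\sigma_i,\sigma_j)=(\bar\sigma e^u,\bar\sigma e^{-u})$, $u\ge0$. At $u=0$ we have $\delta_{ij}=0$ by symmetry. Along the path, $\partial_u\delta_{ij}=\E R$, where
\[
R=D_{ii}(1-D_{ii})+D_{jj}(1-D_{jj})+2D_{ij}^2\ge0.
\]
Let $H=z\partial_zD=D-D^2\succeq0$. Then $H_{ii}\le D_{ii}(1-D_{ii})$ and $2H_{ij}^2\le2H_{ii}H_{jj}\le H_{ii}+H_{jj}$. Consequently,
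\[
z\partial_zR=H_{ii}(1-2D_{ii})+H_{jj}(1-2D_{jj})+4D_{ij}H_{ij}
\ge-2(H_{ii}+H_{jj})-2D_{ij}^2\ge-2R.
\]
So $z^2R$ is nondecreasing in $z$. Integration over $u$ proves both claims.
\end{proof}

\begin{lemma}\label{le:align}
Let $A=\diag(\alpha_l)\succeq0$ with $\alpha_i\le\alpha_j$, and let $\xi=A\omega+\sqrt vZ$ with $v\ge0$. Let $\psi\ge0$ be continuous with polynomial growth. Write $r=\|\xi\|$.
\begin{enumerate}
\item[(i)] $\E\{\psi(r)(\xi_i^2-\xi_j^2)\}\le\E\{r^2\psi(r)(\omega_i^2-\omega_j^2)\}$.
\item[(ii)] If $r^{d+2}\psi(r)$ is nondecreasing, then $\E\{\psi(r)(\xi_i^2-\xi_j^2)\}\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f$ is nondecreasing, then $\E\{f(r)\mid\omega\}$ is a nondecreasing function of $\|A\omega\|$. When $\omega_i^2>\omega_j^2$, interchanging $\omega_i$ and $\omega_j$ does not decrease $\|A\omega\|$. Hence
\begin{equation}\label{eq:swap}
\E\{(\omega_i^2-\omega_j^2)f(r)\}\le0.
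\end{equation}
Let $\Psi(r)=\int_0^ru\psi(u)\diff u$, and let $G$ be radial with $G'(r)=r\Psi(r)$. Then $\nabla^2G(\xi)=\Psi I+\psi\xi\xi^\top$. By (\ref{eq:hess}),
\[
\E\{\psi(r)(\xi_i^2-\xi_j^2)\}=\E\big[(\omega_i^2-\omega_j^2)\{r^2\psi(r)+d\,\Psi(r)\}\big].
\]
For (i), apply (\ref{eq:swap}) to $\Psi$. For (ii), apply it to $r^2\psi+d\,\Psi$, whose derivative as a measure is $r^{-d}(r^{d+2}\psi)'\ge0$.
\end{proof}

For a diagonal matrix $H$ we have
\begin{equation}\label{eq:pairs}
x^\top Hx-\frac{\tr H}{d}\|x\|^2=\frac1d\sum_{i<j}(H_{ii}-H_{jj})(x_i^2-x_j^2).
\end{equation}
Take $A=\|\mu\|\Sigma^{-1/2}$ and $H=\E(D\mid\Sigma)$. Under (Ind), the two lemmas and (\ref{eq:pairs}) give
\begin{align}
\E\{\psi(r)\,\xi^\top D\xi\}&\le\E\{r^2\psi(r)\,\omega^\top D\omega\},\label{eq:al1}\\
\E\{\psi(r)\,\xi^\top D\xi\}&\le\tfrac1d\E\{r^2\psi(r)\tr D\}\quad\text{if $r^{d+2}\psi(r)$ is nondecreasing}.\label{eq:al2}
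\end{align}
These hold conditionally on $\Sigma$. Under (Perm), every $\E\{D(z)\mid\Sigma\}$ is scalar. In that case (\ref{eq:al2}) is an equality for $\xi=\theta+\sqrt vZ$ with $\theta$ fixed.

The next theorem covers all priors in (KK), with a predictive density that is not itself Bayesian.

\begin{theorem}\label{th:mean}
Assume (Ind) and let $\pi$ be radial. Let $\hat\theta=Y+\nabla\log m_1(Y)$ be the posterior mean given $Y=\Sigma^{-1/2}y$, and let $\Gamma(\theta)=d-\E\|\hat\theta-\theta\|^2$. Let $\hat p$ be $p_{\rm I}$ with $y$ replaced by $\Sigma^{1/2}\hat\theta$. Then
\[
\mathcal R(p_{\rm I},\mu)-\mathcal R(\hat p,\mu)\ge\tfrac12\E\{\omega^\top D\omega\;\Gamma(A\omega)\}.
\]
Hence $\hat p$ is minimax whenever $\hat\theta$ is minimax under squared error. It dominates $p_{\rm I}$ if $\pi$ is nonconstant and superharmonic.
\end{theorem}
\begin{proof}
Let $U=-\log m_1$. Given $(\Sigma,J)$, twice the risk difference is
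\[
\E\{(Y-\theta)^\top D(Y-\theta)-(\hat\theta-\theta)^\top D(\hat\theta-\theta)\}
=\E\{2\tr(D\nabla^2U)-\nabla U^\top D\nabla U\}(Y),
\]
by the identity of \citet{Stein}. As in (\ref{eq:avg}), we may take $Y=A\omega+Z$. Apply (\ref{eq:hess}) to the first term. Since $\nabla U(Y)$ is a radial multiple of $Y$, inequality (\ref{eq:al1}) applies to the second. The average is therefore at least
\[
\E\{\omega^\top D\omega\,(2\Delta U-\|\nabla U\|^2)(Y)\}=\E\{\omega^\top D\omega\;\Gamma(A\omega)\}.
\]
For a nonconstant superharmonic prior, $\Delta U\ge\|\nabla U\|^2$, and so $\Gamma>0$.
\end{proof}

We now return to the Bayesian predictive density.

\begin{theorem}\label{th:smooth}
There is an absolute constant $C_0$ with the following property. Assume (Ind) or (Perm). Let $d-2\le a<2(d-2)$ and $\eta=1-(a+4)/(2d)$. Suppose that $\lmax\le\ell\le1$ almost surely and that
\[
1+c\ge C_0\,\ell/\eta^2.
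\]
Then $\G(\mu)>0$ for all $\mu$ for the prior $\pi_{a,c}$. If instead $a>2(d-2)$, then for every $c$ domination fails for some law satisfying (Ind).
\end{theorem}

The choice $\ell=1$ is always allowed. We have $\eta\ge1/6$ for $a=d-2$, and $\eta\ge1/20$ for $a=d+1/2$ with $d\ge5$. So one absolute value of $c$ works for every such law and every dimension, both for the smoothed Stein prior and, when $d\ge5$, for a proper prior. The Stein prior itself works when $\lmax\le1/(36C_0)$.

\begin{proof}
Put $\epsilon=\ell B_*$, which we may assume to be small. Note that $k\ge1/2$ and $d/k\le6$. Work in an eigenbasis of $D$, with eigenvalues $\lambda_i$. Let $B_i=B/(1-u\lambda_iB)$, so that $B\le B_i\le B/(1-\epsilon)$. Let $\av{\cdot}$ denote the mean under the normalized integrand of (\ref{eq:mix}) for $m_{I-uD}(w)$. Then
\[
Q_u(w)=\sum_i\lambda_i\big\{2\av{B_i}-w_i^2(2\av{B_i^2}-\av{B_i}^2)\big\}.
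\]
Let $t=\|w\|^2/2$. The logarithmic derivative of that integrand in $B$ lies between $(k-1)/B-t_+$ and $(k-1)/B-t_-$, where $t_+=t/(1-\epsilon)^2$ and $t_-=t-\ell d$. Hence the law of $B$ lies stochastically between $\rho_{t_+}$ and $\rho_{t_-}$. By Lemma~\ref{le:gamma},
\[
M(t_+)\ge(1-\epsilon)^2M(t),\qquad M(t_-)\le\frac{M(t)}{1-6\epsilon},\qquad
\av{B^2}\le\Big(1+\frac1k\Big)M(t_-)^2.
\]
Writing $M_w=M(\|w\|^2/2)$, we obtain
\begin{equation}\label{eq:Qlower}
Q_u(w)\ge(2-C\epsilon)M_w\tr D-(1+2/k+C\epsilon)M_w^2\,w^\top Dw.
\end{equation}

Write $W_u=\xi+e$, where $\xi\sim N_d(\theta,(1-\ell)I)$ is independent of $e=(\ell I-uD)^{1/2}Z$. By Lemma~\ref{le:gamma}, the function $w\mapsto M_w^{-1/2}$ is at least $B_*^{-1/2}$ and has Lipschitz constant at most $(2k)^{-1/2}$. Therefore
\[
(1+\zeta)^{-2}\le M_{W_u}/M_\xi\le(1+\zeta)^2,\qquad \zeta=(\epsilon/2k)^{1/2}\|Z\|,
\]
and $\E\zeta^8\le C\epsilon^4$. We also have
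\[
W_u^\top DW_u\le(1+\sqrt\epsilon)\,\xi^\top D\xi+2\epsilon^{-1/2}e^\top De,\qquad
\E(e^\top De)^2\le3\ell^2(\tr D)^2,\qquad \ell M_\xi\le\epsilon.
\]
Insert these bounds in (\ref{eq:Qlower}), use the Cauchy--Schwarz inequality, and integrate (\ref{eq:rate}) over $0\le u\le1$. This gives
\[
2g(\theta,D)\ge\E\big\{(2-C\sqrt\epsilon)M_\xi\tr D-(1+2/k)(1+C\sqrt\epsilon)M_\xi^2\,\xi^\top D\xi\big\}.
\]
The function $\|\xi\|^2M_\xi$ is nondecreasing in $\|\xi\|$ and is at most $2k$. So (\ref{eq:al2}) applies and yields
\[
2\G(\mu)\ge\Big(2-\frac{2k+4}{d}-C\sqrt\epsilon\Big)\E(M_\xi\tr D)
=(2\eta-C\sqrt\epsilon)\,\E(M_\xi\tr D).
\]
Since $\epsilon\le\eta^2/C_0$, this is positive when $C_0$ is large.

If $a>2(d-2)$, Theorem~\ref{th:sharp}(iii) with $\kappa=1$ gives $g(\theta,uI)<0$ for some $\theta$ and $u$. Take $\Sigma=I$ and $D=uI$.
\end{proof}

In high dimensions the smoothing can be removed. The next theorem covers the Stein prior ($a=d-2$) and Strawderman's proper priors ($d<a\le d+2$). It contrasts with Theorem~\ref{th:false}, in which a constant is added to the Stein prior.

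\begin{theorem}\label{th:large}
There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$ and $d-2\le a\le d+2$, and assume (Ind) or (Perm). Then, for the prior $\pi_{a,0}$ and all $\mu$,
\[
\G(\mu)\ge-\frac14\E\log\det\Big(I-\frac{D}{1+d^{-1/2}+\mu^\top\Sigma^{-1}\mu/d}\Big)>0.
\]
\end{theorem}
\begin{proof}
Fix $\theta$ and $D$, and put $r=\|\theta\|$. For $\epsilon\in(0,1]$, to be chosen later, let
\[
\delta=\frac{\epsilon}{\sqrt d},\qquad b=\frac1{1+\delta+r^2/d},\qquad z=1-b,\qquad B_*=\frac1{1+\delta\lmax}.
\]
The constants $C$ do not depend on $\epsilon$. Let $Y=\theta+Z$ and $t=\|Y\|^2/2$. Given $Y$, let $B$ have density $\rho_t$ on $(0,B_*)$, and let $\av{\cdot}$ denote this conditional mean. Put $\zeta=B/b-1$ and $\chi=tb/k-1$. By Lemma~\ref{le:conc},
\begin{equation}\label{eq:mom}
\E\zeta^4+\E\chi^4\le C/d^2.
\end{equation}
This bound remains true if $B_*$ is replaced by any point of $[B_*,1]$.

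\emph{Step 1: truncation.} Let $m^*$ be (\ref{eq:mix}) with upper limit $B_*$ in place of $1$. Then $m_{I-D}\ge m^*_{I-D}$. The derivative of $\log m_I^*(Y)$ with respect to the upper limit is $\rho_t(B_*)$. Integration by parts gives
\[
B_*^2\rho_t(B_*)=\av{B(k+1-tB)}=b\av{(1+\zeta)\{1-k(\chi+\zeta+\chi\zeta)\}}.
\]
By (\ref{eq:mom}), the expectation of this is at most $Cb\sqrt d$. Integrating over an interval of length $1-B_*\le\delta\lmax$, we get
\[
\E\log m_I(Y)-\E\log m_I^*(Y)\le C\epsilon b\lmax.
\]

\emph{Step 2: Jensen's inequality.} Work in an eigenbasis of $D$. Let $Z'$ be an independent copy of $Z$, and put
\[
W=\theta+(I-D)Z+(D-D^2)^{1/2}Z'\sim N_d(\theta,I-D).
\]
By (\ref{eq:mix}) and Jensen's inequality,
\[
2\log\frac{m^*_{I-D}(W)}{m^*_I(Y)}\ge
\sum_i\Big\langle-\log(1-\lambda_iB)+BY_i^2-\frac{BW_i^2}{1-\lambda_iB}\Big\rangle.
\]
Write $\lambda=\lambda_i$ and $f=\lambda B/(1-\lambda B)$. After averaging over $Z'$, the $i$th term inside the brackets is
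\[
\tau_i=-\log(1-\lambda B)+f(1-B)-fB\theta_i^2+2f(1-B)\theta_iZ_i+f(2-\lambda-B)(Z_i^2-1).
\]

\emph{Step 3: replacing $B$ by $b$.} Let $f_0=\lambda b/(1-\lambda b)$. Then $f-f_0=f_0\zeta/(1-\lambda B)$. Moreover,
\[
1-\lambda B\ge\max(1-B,\,1-\lambda,\,\delta/2),\qquad
\frac1{1-\lambda B}\le\frac{1+2|\zeta|/\delta}{z}.
\]
These facts and the convexity of $-\log$ give
\begin{align*}
-\log(1-\lambda B)&\ge-\log(1-\lambda b)-f_0|\zeta|,\\
|f(1-B)-f_0z|&\le2f_0|\zeta|,\\
|f(2-\lambda-B)-f_0(2-\lambda-b)|&\le3f_0|\zeta|,\\
fB&\le f_0b(1+|\zeta|)\{1+|\zeta|(1+2|\zeta|/\delta)/z\}.
\end{align*}
For the remaining term of $\tau_i$, Gaussian integration by parts gives
\[
\E\{Z_i\av{f(1-B)}\}=-\E\big[Y_i\operatorname{Cov}\{f(1-B),B\mid Y\}\big].
\]
The covariance is at most $2f_0b\av{\zeta^2}$ in absolute value. So that term has expectation at least $-Cf_0b(1+\theta_i^2)/d$.

Now use (\ref{eq:mom}) and $\E(Z_i^2-1)=0$, sum over $i$, and include Step 1. We obtain
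\begin{equation}\label{eq:pointwise}
2g(\theta,D)\ge\Lambda-C\epsilon b\lmax+(z-Cd^{-1/2})\tr K-\gamma b\,\theta^\top K\theta,
\end{equation}
where
\[
\Lambda=-\log\det(I-bD),\qquad K=bD(I-bD)^{-1}=\frac bzD(z),\qquad \gamma=1+\frac{C}{\epsilon z\sqrt d}.
\]

\emph{Step 4: averaging.} Assume (Ind) and put $\theta=A\omega$. For $\sigma_i\ge\sigma_j$, consider the nonnegative function $\psi_{ij}(r)=\gamma b^2z^{-1}\delta_{ij}(z)$. It satisfies
\[
r^{12}\psi_{ij}(r)=(r^2\gamma)\,(r^2b)^2\,(r^2/z)^3\,\{z^2\delta_{ij}(z)\}.
\]
Every factor is nondecreasing in $r$; for the last factor this is Lemma~\ref{le:order}. For $d\ge10$, Lemma~\ref{le:align}(ii) and (\ref{eq:pairs}) therefore give
\[
\E(\gamma b\,\theta^\top K\theta)\le\E\{\gamma b(r^2/d)\tr K\}\le\E(\gamma z\tr K).
\]
Under (Perm) the same bound holds with $\theta$ fixed, because $\E(K\mid\Sigma)$ is scalar.

We have $b\lmax\le\Lambda$. The eigenvalues of $K$ are at most $1/\delta$ and $\Lambda=\log\det(I+K)$, so concavity gives $\Lambda\ge\delta\log(1+1/\delta)\tr K$. Hence (\ref{eq:pointwise}) yields
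\[
2\G(\mu)\ge\Big\{1-C\epsilon-\frac{C}{\epsilon^2\log(1+\sqrt d/\epsilon)}\Big\}\E\Lambda.
\]
Choose $\epsilon$ small and then $d_0$ large, so that the factor in braces is at least $1/2$. Since $\delta\le d^{-1/2}$, the stated bound follows.
\end{proof}

\section{Application to Normal linear regression}
In this section we translate the results to the model
\[
y\sim N_n(X^\top\beta,\sigma^2I),\qquad \tilde y\sim N_{\tilde n}(\tilde X^\top\beta,\tilde\sigma^2I),
\]
with known variances. The design matrices are random, of sizes $d\times n$ and $d\times\tilde n$, and $XX^\top$ is invertible. The least squares estimator is sufficient for $\beta$. The problem therefore reduces to the one above, with
\[
\mu=\beta,\qquad \Sigma=\sigma^2(XX^\top)^{-1},\qquad L=\tilde X/\tilde\sigma.
\]
We keep the standing assumptions on $J$ and $F$.

\begin{theorem}
Let $p_\Sigma$ be based on the prior $\pi(\Sigma^{-1/2}\beta)$. It is minimax and dominates $p_{\rm I}$ in each of the following cases.
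\begin{enumerate}
\item[(i)] The law of $(X,\tilde X)$ is invariant under $(X,\tilde X)\mapsto(PX,P\tilde X)$ for orthogonal $P$, the prior is radial, nonconstant and superharmonic, and $\lmax\le2\lmin$ almost surely.
\item[(ii)] $X$ and $\tilde X$ are independent, each law is invariant under left multiplication by orthogonal matrices, $\tilde n\ge1$ is arbitrary, and $\pi$ is as in Theorem~\ref{th:smooth} or Theorem~\ref{th:large}.
\item[(iii)] $XX^\top$ is a fixed multiple of $I$, the entries of $\tilde X$ are independent and identically distributed with a symmetric law, and $\pi$ is as in (ii).
\end{enumerate}
\end{theorem}
\begin{proof}
The three cases imply (Jt), (Ind) and (Perm), respectively. Apply Corollary~\ref{co:informative} and Theorems~\ref{th:smooth} and~\ref{th:large}.
\end{proof}

The inequality in (i) holds whenever $\tilde X\tilde X^\top/\tilde\sigma^2\succeq XX^\top/\sigma^2$. Case (iii) includes uniform and $\pm1$ regressors, which are not rotation invariant. The laws in Theorem~\ref{th:false} can be realized by continuous invariant densities of $X$ and $\tilde X$ with $\tilde n=1$. Thus Theorem 4.1 of \citet{KK} also needs a restriction.

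\section{Conclusions and discussion}
Rotation invariance and superharmonicity alone do not guarantee that a rescaled prior is minimax. With a condition number at most $2$ they do, even for dependent designs, and that constant is sharp. For independent designs of arbitrary rank, we obtained minimax Bayesian predictive densities in every dimension $d\ge3$, and proper ones for $d\ge5$. None of these priors uses the future design or its distribution.

One natural case remains open. We have not proved that the unsmoothed Stein prior dominates the uniform prior for every law satisfying (Ind) when $3\le d<d_0$. In those dimensions our results cover well-conditioned leverage and small leverage, as well as the smoothed prior and the recentred density. The value of $d_0$ given by our proof is very large, and we have not optimized $C_0$. We also do not know the smallest dimension in which (KK) fails, or whether the endpoint $a=2(d-2)$ can be included in Theorem~\ref{th:smooth}.

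\appendix
\section{Properties of the mixing distribution}

\begin{lemma}\label{le:gamma}
For all real $t$,
\[
M\le B_*,\qquad tM\le k,\qquad V\le M^2/k,\qquad 0\le(1/M)'\le1/k,\qquad (tM)'\ge0.
\]
Moreover, $tM\to k$ and $t^2V\to k$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The first bound is clear, and integration by parts gives $tM=k-B_*\rho_t(B_*)$. Let $f$ be the gamma density with shape $k$ and mean $M$. The function $\log(\rho_t/f)$ is affine on $(0,B_*)$. Hence the set where $\rho_t\ge f$ is an interval, with endpoints $x_1$ and $x_2$ say, and
\[
(B-x_1)(B-x_2)(\rho_t-f)\le0.
\]
The two densities have the same mean, so integration gives $V\le M^2/k$. The bounds on the derivatives follow from $M'=-V$. The limits hold because $tB$ is a gamma variable conditioned to be at most $tB_*$.
\end{proof}

The following calculation is of the type used by \citet{FSW} and \citet{GLX}.

\begin{lemma}\label{le:super}
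For the prior $\pi_{a,c}$, $q=(d-2)/a$ and $0<v\le1$, the function $m_v^q$ is superharmonic.
\end{lemma}
\begin{proof}
Put $t=\|x\|^2/2$, $\gamma=k+1-d/2\ge0$ and $B_1=1/(v+c)$. Then
\[
m_v(x)\propto\int_0^{B_1}B^{k-1}\{1+(1-v)B\}^{-\gamma}e^{-tB}\diff B.
\]
Let $\av{\cdot}$ denote the mean under the normalized integrand. The function $l(B)=\gamma(1-v)B/\{1+(1-v)B\}$ is nonnegative and nondecreasing. Integration by parts gives, with a boundary term $e\ge0$,
\[
t\av B=k-\av l-e,\qquad t\av{B^2}=(k+1)\av B-\av{Bl}-B_1e.
\]
Since $\av{Bl}\ge\av B\av l$ and $B_1\ge\av B$, we get $t\av{B^2}\le\av B(1+t\av B)$ and $t\av B\le k$. Therefore
\[
\frac{\Delta m_v^q}{q\,m_v^q}=2t\av{B^2}-d\av B-2(1-q)t\av B^2\le\av B(2+2qk-d)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:conc}
In the notation of Theorem~\ref{th:large}, the bound (\ref{eq:mom}) holds for all large $d$, uniformly in $\theta$, $\epsilon\in(0,1]$ and $B_*\in[1/(1+\delta),1]$.
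\end{lemma}
\begin{proof}
We have
\[
1+\chi=\{1+O(d^{-1/2})\}\frac{\|Y\|^2}{r^2+d},\qquad \|Y\|^2-r^2-d=2\theta^\top Z+\|Z\|^2-d.
\]
Hence $\E\chi^{16}\le Cd^{-8}$. After a rotation, $\|Y\|^2=(r+Z_1)^2+\Xi$, where $\Xi$ is an independent chi-square variable with $d-1$ degrees of freedom. Therefore
\[
\frac{r^2+d}{\|Y\|^2}\le4+\frac{d+r^2\mathbf 1\{|Z_1|>r/2\}}{\Xi},
\]
and $\E(1+\chi)^{-16}\le C$ for large $d$.

Let $\hat B=\min(B_*,k/t)$. Since $B_*\ge b$, we have $|\hat B/b-1|\le|\chi|/(1+\chi)$. It follows that $\E(\hat B/b-1)^8\le Cd^{-4}$.

If $tB_*\ge k$, then $kB/\hat B$ is a gamma variable of shape $k$, conditioned on an event of probability at least $1/2$. If $tB_*<k$, then $B/\hat B$ is at most $1$ and is stochastically larger than in the case $tB_*=k$. In both cases $\av{(B/\hat B-1)^8}\le Cd^{-4}$. Now apply the Cauchy--Schwarz inequality to $1+\zeta=(B/\hat B)(\hat B/b)$.
\end{proof}

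\end{document}
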